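\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\Rev}{\textsc{Rev}}

\title{Optimal Prophet Inequalities from Revenue Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how well posted prices perform in single-dimensional environments where a standard winner-pays-bid auction has good equilibria. Suppose the greedy auction or the highest-bids-win auction is $\mu$-revenue covered, in the sense of \citet{HHT14}, and remains so after any feasible set of buyers has been served. We show that sequential posted prices then give an $O(\mu)$-approximation to the optimal welfare, for any fixed arrival order, which need not be known. The reductions of \citet{DFKL20} give ratios that are quadratic or worse in $\mu$, and whether they can be improved was left open. Linear dependence is optimal.

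The result follows from an $O(k)$ prophet inequality for every $k$-extendible system. The proof is a covering argument in which information plays the role of a threshold price. Either a buyer contributes her share of the welfare, or earlier decisions leak information about her, and the total leak is covered by the value of the solution. We also obtain an $O(k)$-approximation to the optimal revenue. Finally, we show that revenue covering of the initial environment alone, even with $\mu$ arbitrarily close to $1$, implies no constant prophet inequality.
\end{abstract}

\section{Introduction}

A seller who wants a simple mechanism has two common choices. She can collect sealed bids and charge the winners what they bid, or she can quote a price to each buyer as the buyer arrives. The first choice is evaluated by its price of anarchy. The second is evaluated by a prophet inequality, which compares the welfare of online decisions with the optimum in hindsight.

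The two analyses have much in common. Each splits welfare into utility and revenue, and each argues that a buyer who is kept from service must face a price that someone else is paying. It is therefore natural to ask whether a guarantee for the auction can be converted into a guarantee for posted prices.

\citet{DFKL20} gave such conversions for single-dimensional buyers, one for the greedy auction and one for the highest-bids-win auction. Both lose a polynomial factor: a price of anarchy of $O(\mu)$ becomes a prophet inequality whose ratio is at best quadratic in $\mu$. They asked whether these reductions can be improved.\footnote{See Theorems 5.3 and 5.4 and the open problems in Section 6 of the arXiv version of their paper.}

As an example, consider a $k$-extendible system, in which room for a new buyer can always be made by evicting at most $k$ others. Intersections of $k$ matroids are a special case. The greedy auction has price of anarchy $O(k)$ in every such system. A natural online algorithm loses a factor of $k$ twice. It loses once because it cannot coordinate its choices among buyers of similar value. It loses again because it must turn away most low-valued buyers to leave room for high-valued buyers who may come later. For matroid intersections, \citet{KW12} avoid the second loss by pricing each matroid separately. A general $k$-extendible system has no such decomposition. We show that the two losses still do not multiply.

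\subsection{Approach}

Our proof resembles, and in one step uses, the method of \citet{HHT14}, who divide the analysis of an auction in two. \emph{Value covering} concerns one bidder and holds in any auction: her utility and her threshold price together approximate her value. \emph{Revenue covering} concerns the auction rules and the feasibility constraint: the thresholds of any feasible set of bidders are covered by the revenue.

Our mechanism follows a \emph{plan}, which is a random feasible set of buyers, each labeled with a value. The plan is drawn one buyer at a time from its conditional distribution, and prices are set so that real sales follow it as closely as possible. The mechanism falls behind only when the part already drawn calls for a buyer to have some value with higher probability than her prior allows. We measure this obstacle by mutual information. Our value covering lemma says that a buyer's contribution to welfare and the information leaked about her together cover her share of the plan. It does not use the feasibility constraint.

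The second step, \emph{information covering}, does use the constraint. A high-valued buyer evicts at most $k$ low-valued buyers from the plan. If the plan is thinned at random, these evictions are hard to tell from the thinning, and they reveal little. Thus the total leak about buyers above any value is covered by the number of such buyers in the plan before thinning.

It remains to choose the plan. For buyers who are rarely served by the optimum, relative to how often they have the relevant value, a large leak is affordable. We use a greedy solution and hardly thin it. For the other buyers we use the optimal solution and thin it heavily. Each case loses one factor of $k$.

\subsection{Results}

\emph{Welfare.} Every $k$-extendible system has a posted-price mechanism that is a $3000k$-approximation to the optimal welfare (Theorem~\ref{thm:main}). Consequently, if the greedy or highest-bids-win auction is $\mu$-revenue covered in every contraction of an environment, posted prices are a $3000\mu$-approximation (Corollary~\ref{cor:covering}). The prices are personalized and adaptive. We have not optimized the constant, and we do not claim that the prices can be computed in polynomial time.

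\emph{Revenue.} For regular distributions, the same ratio holds against the optimal revenue (Corollary~\ref{cor:revenue}).

\emph{Lower Bounds.} A standard example shows that $\Omega(k)$ and $\Omega(\mu)$ are necessary, for both auctions. A new example shows that the hypothesis on contractions cannot be dropped (Theorem~\ref{thm:contraction}).

\subsection{Related Work}

The closest work is \citet{DFKL20}. Their quadratic bound is the best we know for general $k$-extendible systems among bounds that depend only on $k$. Revenue covering is due to \citet{HHT14} and refines the smoothness framework of \citet{ST13}. \citet{DK15} study it under the name permeability and show that smoothness implies it.

\citet{KW12} give a ratio of $2$ for matroids and $4k-2$ for intersections of $k$ matroids; see also \citet{FSZ16}. The optimal ratio for matroid intersections is a separate question \citep{SVW23}, which our lower bound does not address. When the seller may choose the arrival order, linear bounds follow from greedy posted pricing \citep{CHMS10,Yan11}. For arbitrary downward-closed constraints, \citet{Rub16} gives a ratio that is polylogarithmic in the number of buyers. \citet{BHKKO24} convert prophet inequalities into posted prices in general. In our setting that conversion is elementary.

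Extendible systems were introduced by \citet{Mes06}. Several of our ingredients appear in other settings. Separating weight classes by a factor of $k$ is a technique from streaming algorithms \citep{CS14,FH19}. Subsampling is used for extendible systems by \citet{FHK17}. Bounding the bias of a selection by mutual information is the approach of \citet{RZ16} to adaptive data analysis.

\section{Preliminaries}

\paragraph{Environments.}
There are finitely many buyers. Buyer $i$ has a value $v_i\ge0$ for service, drawn independently from a known distribution with finite mean. A downward-closed family $\F$ specifies the sets of buyers that can be served together. The benchmark is $\OPT=\E[\max_{V\in\F}\sum_{i\in V}v_i]$. We write $A+i$ for $A\cup\{i\}$. The \emph{contraction} by a feasible set $A$ is the environment on the remaining buyers in which $V$ is feasible if $A\cup V\in\F$.

\begin{definition}
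For an integer $k\ge1$, an environment is \emph{$k$-extendible} if the following holds. Whenever $A\subseteq B$ are feasible, $i\notin B$, and $A+i$ is feasible, there is a set $Y\subseteq B\setminus A$ with $|Y|\le k$ such that $(B\setminus Y)+i$ is feasible.

For a real $k\ge1$, an environment is a \emph{$k$-system} if $|V|\le k|W|$ whenever $V$ and $W$ are feasible and $W+i$ is infeasible for every $i\in V\setminus W$.
\end{definition}

Restrictions and contractions of a $k$-extendible environment are $k$-extendible. Such an environment is also a $k$-system. To see this, insert the members of $W\setminus V$ into $V$ one at a time, never evicting a member of $W$. All of $V\setminus W$ must be evicted, so $|V\setminus W|\le k|W\setminus V|$.

\paragraph{Posted Prices.}
Buyers arrive in an order that is fixed in advance and unknown to the seller. Each is offered a price, which may depend on her identity, the history, and the seller's coins. She buys if her value exceeds the price and declines if it is lower. Ties may be broken at random. The served set must be feasible. We write $\ALG$ for the expected welfare.

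\paragraph{Winner-Pays-Bid Auctions.}
The \emph{greedy} auction scans buyers in decreasing order of bid, with a fixed tie-breaking order, and serves each one who fits. The \emph{highest-bids-win} auction serves a feasible set with maximum total bid. In both, winners pay their bids. The \emph{threshold} $\theta_i(b)$ is the infimum of the bids with which $i$ wins against the others' bids in $b$.

\begin{definition}[\citealp{HHT14}]
An auction is \emph{$\mu$-revenue covered} if $\sum_{i\in V}\theta_i(b)\le\mu\Rev(b)$ for every bid profile $b$ and feasible set $V$.
\end{definition}

\paragraph{Information.}
Logarithms are natural unless marked otherwise. We write $I(\cdot\,;\cdot)$ for mutual information, $D(\cdot\|\cdot)$ for relative entropy, and $d(r\|\lambda)$ for the relative entropy between Bernoulli distributions. We use the chain rule, data processing, and the standard bound
\begin{equation}\label{eq:variational}
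I(\xi;Z\mid\zeta)\le\E\big[D(P_{Z\mid\xi,\zeta}\,\|\,\Pi_\zeta)\big],
\end{equation}
which holds for any distribution $\Pi_\zeta$ that depends only on $\zeta$ \citep[see][]{CT06}.

\section{Revenue Covering and Extendibility}

We first identify the environments in which the two auctions are revenue covered in every contraction.

\begin{lemma}\label{lem:extendible}
Let $\mu\ge1$. If the greedy auction or the highest-bids-win auction is $\mu$-revenue covered in every contraction, then the environment is $\lfloor\mu\rfloor$-extendible.
\end{lemma}

\begin{proof}
Let $A\subseteq B$ be feasible, with $i\notin B$ and $A+i$ feasible. Choose a maximal set $C$ with $A\subseteq C\subseteq B$ and $C+i$ feasible, and let $Y=B\setminus C$. In the contraction by $C$, the set $Y$ is feasible, and no member of $Y$ can be served together with $i$.

Let $i$ bid $1$ and everyone else bid $0$. The revenue is $1$. In either auction, each member of $Y$ has threshold at least $1$. Hence $|Y|\le\mu$, and $(B\setminus Y)+i=C+i$ is feasible.
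\end{proof}

The same bid profile handles smoothness. If the auction is $(\alpha,\beta)$-smooth in the sense of \citet{ST13}, then against any bids there are deviations with total utility at least $\alpha$ times the optimal welfare minus $\beta$ times the revenue. Give value $1$ to the members of $Y$ and $0$ to everyone else. No deviation has positive utility, so $|Y|\le\beta/\alpha$.

For the greedy auction the converse also holds. This is a case of the greedy revenue covering theorem of \citet{HHT14}; we include a short proof.

\begin{lemma}[Revenue Covering]\label{lem:rc}
In a $k$-system, the greedy auction is $k$-revenue covered.
\end{lemma}

\begin{proof}
Fix bids $b$, a feasible set $V$, and $t\ge0$. Let $W_t$ be the set of winners with bids above $t$. Suppose $i\notin W_t$ and $W_t+i$ is feasible. Then $b_i\le t$, and $i$ would win by bidding just above $t$, so $\theta_i\le t$. The $k$-system property now gives $|\{i\in V:\theta_i>t\}|\le k|W_t|$. Integrate over $t$.
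\end{proof}

\section{Pricing from a Plan}

The next two sections prove the main theorem.

\begin{theorem}\label{thm:main}
For every $k$-extendible environment and all independent value distributions, there is a posted-price mechanism with $\ALG\ge\OPT/(3000k)$ for every arrival order.
\end{theorem}

This section describes a family of mechanisms and proves the two covering lemmas for it. Section~\ref{sec:approx} selects a member of the family.

\subsection{Copies}

Let $\hat v_i$ be the largest of $2^{-N},2^{-N+1},\dots,2^N$ that is at most $v_i$, or $0$ if there is none. By monotone convergence, we can fix $N$ so that the expected optimum for the rounded values is at least $0.49\,\OPT$.

A \emph{copy} $j$ consists of a buyer $i(j)$ and a positive rounded value $w_j$, its \emph{weight}. Let $p_j=\Pr[\hat v_{i(j)}=w_j]$. A set of copies is feasible if its buyers are distinct and form a feasible set. The copies again form a $k$-extendible environment: if $B$ contains another copy of the buyer being inserted, evict that copy, and otherwise use extendibility of $\F$. We write $w(V)=\sum_{j\in V}w_j$.

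Activate each copy $j$ independently with probability $p_j$, and let $V^*$ be a maximum-weight feasible set of active copies. Define
\[
x_j=\Pr[j\in V^*]\le p_j,\qquad X=\sum\nolimits_jx_jw_j .
\]

\begin{lemma}\label{lem:copies}
$X\ge0.3\,\OPT$.
\end{lemma}

\begin{proof}
For $t>0$, some copy of buyer $i$ with weight at least $t$ is active with probability at least $1-\exp(-\Pr[\hat v_i\ge t])\ge(1-1/e)\Pr[\hat v_i\ge t]$. So the largest active weight of $i$ stochastically dominates the variable obtained by keeping $\hat v_i$ with probability $1-1/e$ and setting it to $0$ otherwise. Serving the kept members of an optimal set for the rounded values gives $X\ge(1-1/e)\cdot0.49\,\OPT$.
\end{proof}

From now on we discard copies with $x_j=0$.

\subsection{Following a Plan}

A \emph{plan} is a random feasible set $S$ of copies. Given the arrival order, let $S_{<j}$ be the part of $S$ that belongs to buyers arriving before $i(j)$, and let
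\[
q_j=\Pr[j\in S\mid S_{<j}].
\]

\begin{lemma}\label{lem:implement}
For every plan, there is a posted-price mechanism that obtains $\ALG\ge\sum_jw_j\,\E[\min(q_j,p_j)]$ in every arrival order.
\end{lemma}

\begin{proof}
The mechanism draws $S$ one buyer at a time. When $i$ arrives, it computes $q_j$ for each of her copies. This requires only the set of earlier buyers and the part of $S$ already drawn. Let $a=\sum_{j:i(j)=i}\min(q_j,p_j)$. The mechanism posts the price that sells to $i$ with probability $a$, and then extends $S$ by at most one of her copies:
\begin{itemize}
\item If she buys, it adds copy $j$ with probability $\min(q_j,p_j)/a$.
\item If she declines, it adds copy $j$ with probability $(q_j-p_j)^+/(1-a)$.
\end{itemize}
The latter probabilities sum to at most $1$, because her $q_j$ sum to at most $1$.

Copy $j$ is added with conditional probability exactly $q_j$, so the drawn set has the distribution of the plan. Every served buyer has a copy in $S$, so the served set is feasible. Finally, the price selects the highest values of total probability $a$. This yields at least as much welfare as selecting, for each $j$, a part of the event $\hat v_i=w_j$ of probability $\min(q_j,p_j)$.
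\end{proof}

\subsection{Constructing a Plan}\label{sec:construct}

Our plans are built from three ingredients.
\begin{enumerate}
\item Disjoint sets of copies $E_1,\dots,E_m$, called \emph{windows}. Every weight in a later window is at least $2k$ times every weight in an earlier one. Copies outside the windows are ignored.
\item For each window, a random pair $U_\ell\subseteq R_\ell\subseteq E_\ell$. The \emph{sample} $R_\ell$ contains each $j\in E_\ell$ independently with probability $\lambda_j>0$. The set $U_\ell$ is feasible. The pairs for different windows are independent.
\item A \emph{thinning rate} $\delta\in(0,1/2]$.
\end{enumerate}
Write $R=\bigcup_\ell R_\ell$, $U=\bigcup_\ell U_\ell$, and $u_j=\Pr[j\in U]\le\lambda_j$.

The set $U$ may be infeasible, so we merge its parts. Start with $B=\emptyset$ and insert the members of $U$ in increasing order of weight, with a fixed tie-breaking order. When $j\in U_\ell$ is inserted, $(B\cap E_\ell)+j$ is a subset of $U_\ell$ and hence feasible. By extendibility, we can keep $B$ feasible by evicting at most $k$ copies, all from earlier windows. We choose the evicted set by a fixed rule. Its weight is at most $w_j/2$, so the final set satisfies
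\begin{equation}\label{eq:merge}
w(B)\ge\tfrac12w(U).
\end{equation}
The plan $S$ keeps each member of $B$ independently with probability $\delta$.

The quantity that will serve as a threshold price is the \emph{leak} about copy $j$,
\[
\iota_j=I\big(\mathbf 1[j\in R];\,S_{<j}\big).
\]

\subsection{Covering Conditions}

The first lemma says that a copy is realized as often as the plan intends, unless its leak is large.

\begin{lemma}[Value Covering]\label{lem:vc}
If $\sigma>0$ and $p_j\ge e^\sigma\delta\lambda_j$, then
\[
\E[\min(q_j,p_j)]+\frac\delta\sigma\,\iota_j\ \ge\ \delta\Pr[j\in B].
\]
\end{lemma}

\begin{proof}
Let $r_j=\Pr[j\in R\mid S_{<j}]$, so that $\iota_j=\E[d(r_j\|\lambda_j)]$. The thinning coin of $j$ is independent of $(B,S_{<j})$, and $B\subseteq R$. Hence $q_j\le\delta r_j$ and $\E[q_j]=\delta\Pr[j\in B]$.

Consider $f(r)=r\ln(r/\lambda_j)-r+\lambda_j$ for $r\ge0$. This function is convex and nonnegative, and it is at most $d(r\|\lambda_j)$ on $[0,1]$. Its derivative at $e^\sigma\lambda_j$ is $\sigma$, so $f(r)\ge\sigma(r-e^\sigma\lambda_j)^+$. Therefore
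\[
(q_j-p_j)^+\le\delta\,(r_j-e^\sigma\lambda_j)^+\le\frac\delta\sigma\,d(r_j\|\lambda_j).
\]
Take expectations and use $\min(q_j,p_j)=q_j-(q_j-p_j)^+$.
\end{proof}

The second lemma bounds the total leak about the heavy copies. For $t\ge0$, let $H_t$ be the set of copies in the windows with weight above $t$, and let $L_t$ be the other copies in the windows. We take $u_j\ln(\lambda_j/u_j)=0$ when $u_j=0$.

\begin{lemma}[Information Covering]\label{lem:ic}
For every arrival order and every $t\ge0$,
\[
\sum_{j\in H_t}\iota_j\ \le\ I(R\cap H_t;\,U\cap L_t)+\delta\sum_{j\in H_t}u_j\Big(2k+2+\ln\frac{\lambda_j}{u_j}\Big).
\]
\end{lemma}

\begin{proof}
Write $H=H_t$ and $L=L_t$. We encode the plan in a vector $Z$ of bits, show that $Z$ accounts for all of the leaks, and then show that $Z$ says little about $R\cap H$.

Let $\eta_j=\delta u_j/\lambda_j\le\delta$. For $j\in L$ and for $j\in H\cap R$, set $Z_j=\mathbf 1[j\in S]$. For $j\in H\setminus R$, let $Z_j$ be an independent Bernoulli variable with mean $\eta_j$. Thus a copy $j\in L$ is in $S$ exactly when $Z_j=1$, and a copy $j\in H$ is in $S$ exactly when $j\in R$ and $Z_j=1$.

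\textbf{Summing the leaks.} List $H$ in arrival order, and let $R_{<j}$ be the part of $R\cap H$ listed before $j$. Then $S_{<j}$ is a function of $(Z,R_{<j})$. The indicators of $R$ are independent, so the chain rule and data processing give
\begin{equation}\label{eq:chain}
I(R\cap H;Z)=\sum_{j\in H}I\big(\mathbf 1[j\in R];\,Z,R_{<j}\big)\ge\sum_{j\in H}\iota_j .
\end{equation}

\textbf{Bounding the information in $Z$.} By the chain rule and data processing,
\begin{equation}\label{eq:split}
I(R\cap H;Z)\le I(R\cap H;\,U\cap L)+I\big((R,U);Z\mid U\cap L\big).
\end{equation}
Let $B'$ be the merged set just after all of $U\cap L$ has been inserted. It is a function of $U\cap L$. Each later insertion evicts at most $k$ copies, so
\[
B\cap L\subseteq B'\qquad\text{and}\qquad|B'\setminus B|\le k\,|U\cap H| .
\]
Apply \eqref{eq:variational} with $\Pi$ the product distribution that has mean $\delta\cdot\mathbf 1[j\in B']$ for $j\in L$ and mean $\eta_j$ for $j\in H$. Given $(R,U)$, the set $B$ is determined and the bits of $Z$ are independent. The relative entropy is therefore a sum over copies. Only three kinds of copies contribute.
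\begin{itemize}
\item A copy in $B'\setminus B$ contributes $d(0\|\delta)\le2\delta$. The expected total is at most $2\delta k\sum_{j\in H}u_j$.
\item A copy $j\in H\cap B$ contributes $d(\delta\|\eta_j)\le\delta\ln(\delta/\eta_j)=\delta\ln(\lambda_j/u_j)$, since $\eta_j\le\delta$. This case has probability at most $u_j$.
\item A copy $j\in(H\cap R)\setminus B$ contributes $d(0\|\eta_j)\le2\eta_j$. This case has probability at most $\lambda_j$, and $2\eta_j\lambda_j=2\delta u_j$.
\end{itemize}
Adding these bounds and substituting into \eqref{eq:split} and \eqref{eq:chain} proves the lemma.
\end{proof}

We now combine the two conditions. Define
\[
Q=\sum\nolimits_ju_jw_j,\qquad\Lambda=\int_0^\infty I(R\cap H_t;\,U\cap L_t)\,dt .
\]

\begin{lemma}\label{lem:combine}
If $\sigma>0$ and $p_j\ge e^\sigma\delta\lambda_j$ for every copy in the windows, then in every arrival order,
\[
\ALG\ \ge\ \delta\left(\frac Q2-\frac1\sigma\Big[\Lambda+\delta\sum\nolimits_ju_jw_j\Big(2k+2+\ln\frac{\lambda_j}{u_j}\Big)\Big]\right).
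\]
\end{lemma}

\begin{proof}
Multiply the inequality of Lemma~\ref{lem:vc} by $w_j$ and sum. By Lemma~\ref{lem:implement} and \eqref{eq:merge}, we get $\ALG\ge\delta(Q/2-\sigma^{-1}\sum_jw_j\iota_j)$. Now write $\sum_jw_j\iota_j=\int_0^\infty\sum_{j\in H_t}\iota_j\,dt$ and apply Lemma~\ref{lem:ic}.
\end{proof}

\section{Welfare and Revenue Approximation}\label{sec:approx}

Call a copy \emph{abundant} if $p_j\ge e^{22k}x_j$, and \emph{scarce} otherwise. Split $X=X_{\rm a}+X_{\rm s}$ accordingly. We give one plan for each kind. Throughout, $g=\lceil\log_2(2k)\rceil$, so that $2k\le2^g<4k$.

\subsection{Abundant Copies}

Here we can take $\sigma$ proportional to $k$. This allows a constant thinning rate and windows whose weights span a factor of order $k$.

\begin{lemma}\label{lem:abundant}
There is a plan with $\ALG\ge X_{\rm a}/(32k)$ in every arrival order.
\end{lemma}

\begin{proof}
\textbf{The plan.} Group the exponents $\log_2w_j$ into blocks of $g$ consecutive integers. Keep the even-numbered or the odd-numbered blocks, whichever carry at least half of $X_{\rm a}$. The abundant copies of each kept block form a window. Weights in distinct windows differ by a factor of more than $2k$, and weights in one window differ by a factor of less than $2k$.

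Set $\lambda_j=x_j/k$ and $\delta=1/2$. Run the greedy auction on $E_\ell$, with each $j\in R_\ell$ bidding $w_j$ and the other copies bidding $0$. Let $U_\ell$ be the set of winners in $R_\ell$. The condition of Lemma~\ref{lem:combine} holds with $\sigma=22k$. Summing over the copies in the windows, let
\[
P=\sum\nolimits_j\lambda_jw_j\ge X_{\rm a}/(2k).
\]

\textbf{The weight of $U$.} This step is the covering argument of \citet{HHT14}. The threshold $\theta_j$ of copy $j$ is independent of whether $j\in R$, and $j\in U$ whenever $j\in R$ and $\theta_j<w_j$. Hence
\[
u_jw_j+\lambda_j\E[\theta_j]\ge\lambda_jw_j .
\]
Draw $V^*$ independently of $R$. The set $V^*\cap E_\ell$ is feasible and contains $j\in E_\ell$ with probability $k\lambda_j$. By Lemma~\ref{lem:rc},
\[
\sum_{j\in E_\ell}\lambda_j\E[\theta_j]=\frac1k\,\E\Big[\sum_{j\in V^*\cap E_\ell}\theta_j\Big]\le\E[w(U_\ell)].
\]
Summing over the windows gives $Q\ge P/2$.

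\textbf{The leak.} Fix $t$. The sets $R\cap H_t$ and $R\cap L_t$ are independent, so
\[
I(R\cap H_t;\,U\cap L_t)\le I(R\cap H_t;\,U\cap L_t\mid R\cap L_t).
\]
The right side is at most the conditional entropy of $U\cap L_t$ given $R\cap L_t$. If a window lies entirely in $L_t$, its part of $U$ is determined by $R\cap L_t$. At most one window $E_\ell$ meets both $L_t$ and $H_t$, and its part of $U\cap L_t$ is a subset of $R_\ell\cap L_t$. The entropy is thus at most $(\ln2)\sum_{j\in E_\ell\cap L_t}\lambda_j$ if there is such a window, and $0$ otherwise.

A copy $j$ appears in this sum only for $t$ between $w_j$ and the largest weight in its window, which is less than $2kw_j$. Therefore
\[
\Lambda\le2k(\ln2)P\le3kQ .
\]
Since $u\ln(\lambda/u)\le\lambda/e$, we also have $\sum_ju_jw_j\ln(\lambda_j/u_j)\le P/e\le Q$. The bracket in Lemma~\ref{lem:combine} is thus at most $3kQ+\tfrac12(2k+3)Q\le5.5kQ=\sigma Q/4$. We conclude that $\ALG\ge Q/8\ge P/16\ge X_{\rm a}/(32k)$.
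\end{proof}

\subsection{Scarce Copies}

Here we can use the optimal solution itself, because $\ln(p_j/x_j)=O(k)$. Each window has a single weight, which costs a factor of $g$. We recover this factor by thinning at a rate of order $g/k$. Thinning alone makes $\sigma$ of order $g$, which pays for the larger leak.

\begin{lemma}\label{lem:scarce}
There is a plan with $\ALG\ge X_{\rm s}/(832k)$ in every arrival order.
\end{lemma}

\begin{proof}
\textbf{The plan.} Keep the exponents in one residue class modulo $g$, chosen to carry at least $X_{\rm s}/g$. For each kept exponent, the scarce copies with that exponent form a window. Weights in distinct windows differ by a factor of at least $2^g\ge2k$.

For each window, independently, repeat the experiment that defines $V^*$, activating all copies afresh. Let $R_\ell$ be the set of active copies in $E_\ell$, and let $U_\ell=V^*\cap E_\ell$. Thus $\lambda_j=p_j$, $u_j=x_j$, and $Q\ge X_{\rm s}/g$.

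Set $\delta=g/(208k)$. We have $1/\delta>52\cdot2^g/g\ge e^{g/2}$, because $g(\sqrt e/2)^g\le2$ for all $g\ge1$. So the condition of Lemma~\ref{lem:combine} holds with $\sigma=g/2$.

\textbf{The leak.} Every $H_t$ is a union of windows, and the windows are independent, so $\Lambda=0$. Scarce copies have $\ln(\lambda_j/u_j)\le22k$. The bracket in Lemma~\ref{lem:combine} is thus at most
\[
\delta(24k+2)Q\le26k\delta Q=gQ/8=\sigma Q/4 .
\]
We conclude that $\ALG\ge\delta Q/4\ge X_{\rm s}/(832k)$.
\end{proof}

\subsection{Welfare}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the plan with the larger guarantee. This choice does not depend on the arrival order. By Lemmas~\ref{lem:copies}, \ref{lem:abundant} and~\ref{lem:scarce},
\[
0.3\,\OPT\le X_{\rm a}+X_{\rm s}\le864k\cdot\ALG.\qedhere
\]
\end{proof}

Combining the theorem with Lemma~\ref{lem:extendible} and the remark after it gives the reduction.

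\begin{corollary}\label{cor:covering}
If the greedy auction or the highest-bids-win auction is $\mu$-revenue covered in every contraction, with $\mu\ge1$, then posted prices are a $3000\mu$-approximation to the optimal welfare. If it is $(\alpha,\beta)$-smooth in every contraction, they are a $3000\max(1,\beta/\alpha)$-approximation.
\end{corollary}

\subsection{Revenue}

Suppose that $v_i$ has distribution function $F_i$ and positive density $f_i$ on an interval. The distribution is \emph{regular} if the virtual value $\phi_i(v)=v-(1-F_i(v))/f_i(v)$ is nondecreasing. \citet{M81} shows that the optimal revenue is then $\E[\max_{V\in\F}\sum_{i\in V}\phi_i(v_i)^+]$. He also shows that a price which sells to the top quantile $a$ earns the expected virtual value of that quantile.

\begin{corollary}\label{cor:revenue}
In a $k$-extendible environment with regular distributions, posted prices are a $3000k$-approximation to the optimal revenue in every arrival order.
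\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the variables $\phi_i(v_i)^+$. Whenever the mechanism of Lemma~\ref{lem:implement} would sell to $i$ with probability $a$, post the price that sells to the top quantile $a$ of $v_i$. We have $a\le\Pr[\phi_i(v_i)>0]$, and $\phi_i$ is monotone. So this quantile is also a top quantile of $\phi_i(v_i)^+$, and virtual values are positive on it. The expected revenue therefore equals the expected welfare that the theorem guarantees for $\phi_i(v_i)^+$.
\end{proof}

\section{Lower Bounds}

Both bounds in this section hold for all online algorithms, including those that know the arrival order.

\subsection{Linear Dependence}

The following example is due to \citet{BIK07} and \citet{KW12}. There are $k^k$ disjoint groups of $k$ buyers. A set is feasible if it lies within one group. Each value is $1$ with probability $1/k$ and $0$ otherwise.

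With probability at least $1-1/e$, some group consists entirely of ones, so $\OPT\ge(1-1/e)k$. An online algorithm gets at most $1$ from the first buyer it serves, and less than $1$ in expectation from the rest of her group. The ratio is thus at least $0.3k$.

The environment is $k$-extendible. In both auctions, every threshold is at most the revenue and every feasible set has at most $k$ members, so both are $k$-revenue covered. In a contraction by a nonempty set, every buyer who can be served has threshold $0$. Hence Theorem~\ref{thm:main} and Corollary~\ref{cor:covering} are tight up to the constant.

\subsection{Contractions}

A price-of-anarchy bound needs revenue covering only in the initial environment. A prophet inequality needs more.

\begin{theorem}\label{thm:contraction}
For every $\varepsilon\in(0,1/2]$ and every integer $h\ge2$, there is a $(1+\varepsilon)$-system with independent values and an arrival order in which $\OPT\ge h/3$, while every online algorithm has expected welfare at most $3$. Its greedy auction is $(1+\varepsilon)$-revenue covered.
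\end{theorem}

\begin{proof}
Let $s=\lceil2h/\varepsilon\rceil+1$, and let $n$ be a large multiple of $s$. Take a complete $n$-ary tree with levels $0,\dots,h-1$. A \emph{key} for a node $y$ specifies, for each deeper level, a partition of the descendants of $y$ on that level into \emph{blocks} of size $s$. A leaf has one trivial key.

There is one buyer for each node and each of its keys. If a node on level $\ell$ has $K$ keys, each of its buyers is \emph{active} with probability $1/K$. An active buyer has value $n^{-\ell}$, and an inactive buyer has value $0$. A set of buyers \emph{occupies} their nodes. The set is feasible if it has at most one buyer per node and no block of any of its keys is fully occupied. This family is downward closed. Deeper levels arrive first.

\textbf{The system is a $(1+\varepsilon)$-system.} Let $V$ and $W$ be as in the definition. At most $|W|$ members of $V$ lie at nodes occupied by $W$. Any other member of $V$, at a node $y$, is excluded for one of two reasons.
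\begin{itemize}
\item Her own key has a block fully occupied by $W$. Charge $1/s$ to each node of that block. A node has at most $h$ ancestors, so it is charged at most $h/s$ in this way.
\item The node $y$ is the only unoccupied node in a block of a key of $W$. Charge $1/(s-1)$ to each other node of that block. A node lies in at most $h$ blocks of keys of $W$, so it is charged at most $h/(s-1)$ in this way.
\end{itemize}
Thus $|V|\le(1+2h/(s-1))|W|\le(1+\varepsilon)|W|$. Revenue covering follows from Lemma~\ref{lem:rc}.

\textbf{The optimum.} Choose an active buyer at each node that has one. Each node does with probability at least $1-1/e$. Then vacate one node from each block of each chosen key. The result is feasible. At most an $h/s\le1/4$ fraction of the nodes on any level is vacated, so $\OPT\ge h(1-1/e-1/4)\ge h/3$.

\textbf{Online algorithms.} Call a node \emph{crowded} if, on some deeper level, at least a $1/h$ fraction of its descendants is occupied. This is decided before the node's own buyers arrive.

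Fix a crowded node and such a level, on which it has $n'\ge n$ descendants. Reveal the first $\lfloor n'/(2hs)\rfloor$ blocks of a uniformly random key on that level. At least $n'/(2h)$ occupied nodes remain unrevealed throughout, so each block is fully occupied with conditional probability at least $(2h)^{-s}$. For $n$ large, at most a $1/h$ fraction of the node's keys can therefore be added feasibly, and one of these is active with probability at most $1/h$. The values of the nodes on each level sum to $1$. So crowded nodes contribute at most $1$ to the expected welfare.

Now consider the occupied nodes that are not crowded, and among them those with no ancestor of the same kind. These topmost nodes have disjoint subtrees, so their values sum to at most $1$. Below each of them, the occupied nodes on any one level have total value at most $1/h$ times its own. Hence the nodes that are not crowded contribute at most $2$.
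\end{proof}

\section{Conclusion}

For the greedy and highest-bids-win auctions, revenue covering in every contraction implies a prophet inequality with only a constant-factor loss. Neither the linear dependence nor the condition on contractions can be removed. In particular, the optimal ratio for $k$-extendible systems is $\Theta(k)$.

The proof has a two-part structure like that of the covering framework. Value covering holds for any plan obtained by thinning a feasible subset of an independent sample. Information covering is where the feasibility constraint enters, through the number of evictions.

Two questions remain. Our prices use conditional probabilities of the plan, and we do not know how to compute them efficiently. Our argument also uses single-dimensional values, so it does not address the companion question of \citet{DFKL20} on removing price monotonicity from their reduction for general outcome spaces.

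\end{document}
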